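\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title[Irreducibility of Laguerre polynomials]{Irreducibility of Laguerre polynomials with parameter of denominator $3$ or $4$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L^{(q)}_n(x)$ be the generalized Laguerre polynomial, where $q\in(-1,1)$ has denominator $d\in\{3,4\}$. We give a short proof of the theorem of Laishram and Shorey on the irreducibility of $L^{(q)}_n(x)$ and $L^{(q)}_n(x^d)$, and we record one further exception, with $n=1$. A recursion for the Newton polygon shows that a factor of degree $k$ can occur only if $\binom nk$ has no prime divisor above $13$. The proof needs no machine computation, and Bertrand's postulate is the only theorem on the distribution of primes that it uses.
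\end{abstract}

\maketitle

\section{Introduction}

The generalized Laguerre polynomial of degree $n$ and parameter $q$ is
\begin{align*}
L^{(q)}_n(x)=\sum^n_{j=0}\binom{n+q}{n-j}\frac{(-x)^j}{j!}.
\end{align*}
Throughout, $q=a/d$ is in lowest terms, $d>0$, and $q$ belongs to
\begin{align*}
\cQ=\left\{\pm \tfrac13, \pm \tfrac23, \pm \tfrac14, \pm \tfrac34\right\}.
\end{align*}
For $j\ge1$ put $u_j=a+dj$ and $U_j=u_1\cdots u_j$, and let $U_0=1$. We work with the monic polynomial
\begin{align*}
F(x)=F_{n,q}(x)=(-d)^nn!\,L^{(q)}_n\Big(\frac xd\Big)=\sum^n_{j=0}(-1)^{n-j}\binom nj\frac{U_n}{U_j}\,x^j\in\Z[x].
\end{align*}
Factors and irreducibility are over $\Q$ unless another field is named.

Schur \cite{schur, schur1} treated the parameters $\pm\frac12$, which correspond to the Hermite polynomials. Filaseta and Lam \cite{FL} proved irreducibility for all large $n$ when the parameter is a fixed rational number other than a negative integer. For $q\in\cQ$, Laishram and Shorey \cite[Theorem 1]{GHL3} dealt with every $n$. Our purpose is to give a simpler proof of their result.

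\begin{theorem}\label{main}
Let $q\in\cQ$ and $n\ge1$. Then $L^{(q)}_n(x)$ is irreducible unless $(q,n)=(\frac14,2)$, and $L^{(q)}_n(x^d)$ is irreducible unless $(q,n)=(\frac14,2)$ or $(-\frac34,1)$. The exceptions factor into irreducibles as follows:
\begin{gather*}
L^{(1/4)}_2(x)=\tfrac1{32}(4x-3)(4x-15),\qquad
L^{(1/4)}_2(x^4)=\tfrac1{32}(4x^4-3)(4x^4-15),\\
L^{(-3/4)}_1(x^4)=\tfrac14-x^4=\tfrac14(1-2x^2)(1+2x^2).
\end{gather*}
\end{theorem}

The last exception is missing from the statement in \cite{GHL3}. We deduce Theorem \ref{main} from a local result.

\begin{theorem}\label{local}
Let $q\in\cQ$ and let $p\ge5$ be a prime. Suppose that $L^{(q)}_n(x)$ has a factor of degree $k\ge1$ over $\Q_p$.
\begin{itemize}
\item[$(i)$] If $p$ divides $n(n-1)\cdots(n-k+1)$, then $k\ge3$ and $p\le k+3$.
\item[$(ii)$] If $p\ge17$, then $p\nmid\binom nk$.
\end{itemize}
\end{theorem}

Section 2 collects some classical facts, and Section 3 describes the Newton polygons of $F$. Theorem \ref{local} is proved in Section 4. Factors of $F$ are excluded in Sections 5 and 6, and Section 7 passes from $x$ to $x^d$.

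In \cite{GHL3}, Theorem \ref{main} is derived from results on polynomials in which $\binom nj$ is replaced by a more general integer; we do not reprove those results. That route needs lower bounds for the greatest prime factor of $u_{n-k+1}\cdots u_n$, which rest on \cite{GHL1, GHL2}, on tables of smooth numbers and on a computation of prime gaps up to $1.1\cdot10^7$. It also needs several exponential Diophantine equations and a long $2$-adic analysis. We avoid all this by keeping the binomial coefficients. They make the Newton polygon self-similar (Lemma \ref{rec}), so that only six primes can divide $\binom nk$, however large $k$ is.

Several ideas come from earlier work. The model for Lemma \ref{rec} is Coleman's description \cite{coleman} of the Newton polygon of the truncated exponential by the digits of $n$, which Hajir \cite{hajir} applied to other negative integral parameters. The change of parameter in that lemma is a variant of the one in Dwork's congruences \cite{dwork}. Excluding a factor of degree $k$ by slopes below $1/k$ is Filaseta's method \cite{Filbes}, used for Laguerre polynomials in \cite{FL, GHL3}. The closest result to Theorem \ref{local}$(i)$ is that of Das and Nair \cite[Lemmas 4.2--4.4]{DN}, for half-integral parameters and $p>2k$. They set aside the steepest and the horizontal edge, as we do in Lemma \ref{slope}, and then appeal to estimates for greatest prime factors. None of these results is assumed below.

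\section{Preliminaries}

For a prime $p$, let $\nu=\nu_p$ be the valuation on $\overline{\Q}_p$ with $\nu(p)=1$. Since $U_j$ divides $u_j!$, Legendre's formula gives
\begin{align}\label{leg}
\nu(U_j)\le\frac{u_j-1}{p-1}\le\frac{4j+2}{p-1}\qquad(j\ge1).
\end{align}
By Kummer's theorem, $\nu\binom nj$ is the number of carries when $j$ and $n-j$ are added in base $p$. We use three immediate consequences.

\begin{lemma}\label{kummer}
Let $p$ be a prime.
\begin{itemize}
\item[$(i)$] $p\nmid\binom nj$ if and only if no digit of $j$ in base $p$ exceeds the corresponding digit of $n$.
\item[$(ii)$] $\nu\binom{pN+i}{pm+s}=\nu\binom Nm$ for $0\le s\le i<p$ and $0\le m\le N$.
\item[$(iii)$] A power of $p$ dividing $\binom nj$ is at most $n$.
\end{itemize}
\end{lemma}

Let
\begin{align*}
S=\{1,2,3,4,6,8,9,12,16,18,24,27,\dots\}
\end{align*}
be the set of positive integers with no prime divisor above $3$. The next lemma is essentially due to Levi ben Gerson.

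\begin{lemma}\label{smooth}
If $x,y\in S$ and $0<y-x\le3$, then $y\le27$. Hence either $y\le9$ or $(x,y)$ is one of $(9,12)$, $(16,18)$, $(24,27)$.
\end{lemma}

\begin{proof}
Let $g=\gcd(x,y)\le3$. It is enough to show that $y/g\le9$, which is clear if $x=g$. Otherwise $\{x/g,y/g\}=\{2^b,3^c\}$ with $b,c\ge1$. The difference of these numbers is at most $3$ and prime to $6$, so $3^c=2^b\pm1$. We may assume $b\ge3$. Reduction modulo $8$ shows that the sign is $+$ and $c$ is even. Then $3^{c/2}-1$ and $3^{c/2}+1$ are both powers of $2$, so $3^c=9$ and $2^b=8$.
\end{proof}

\section{Newton Polygons}

We recall the basic theorem on Newton polygons \cite[Ch.~II, \S6]{neukirch}, with the picture turned upside down.

\begin{lemma}\label{newton}
Let $g=\sum_{j=0}^n b_jx^j\in\Q_p[x]$ with $b_0b_n\ne0$. The valuations of the roots of $g$ are the slopes of the upper convex hull of the points $(j,-\nu(b_j))$, an edge of horizontal length $h$ accounting for $h$ roots. The roots of a given valuation $\lambda$ are the roots of a factor of $g$ over $\Q_p$, and their number is a multiple of the denominator of $\lambda$.
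\end{lemma}

For $F$ these points are, up to a vertical translation, $(j,e_j)$ with
\begin{align*}
e_j=\nu(U_j)-\nu\binom nj\qquad(0\le j\le n).
\end{align*}
We call their upper hull \emph{the polygon}, and the abscissae of its vertices \emph{breaks}. The slopes decrease from left to right, and they are nonnegative because $F$ is monic and integral. Note that
\begin{align}\label{step}
e_j-e_{j-1}=\nu(u_j)+\nu(j)-\nu(n-j+1).
\end{align}

For the rest of this section let $p\ge5$, and put
\begin{align*}
\rho=\Big\lfloor\frac p4\Big\rfloor,\qquad \sigma=\frac1p\Big(1+\frac1\rho\Big),\qquad\text{so that}\quad \sigma\le\frac25,\quad \frac1\sigma=p-\frac p{\rho+1}.
\end{align*}
Let $r$ be the least positive integer with $p\mid u_r$. As $p\nmid a$, we have $r<p$. Hence $u_r=cp$ with $1\le c<d$; in particular $\nu(u_r)=1$ and $c/d\in\cQ$. Both $dr=cp-a$ and $d(p-r)=(d-c)p+a$ exceed $p-d$, so
\begin{align}\label{r}
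\rho\le r\le p-\rho.
\end{align}
We claim that
\begin{align}\label{tail}
\nu(u_{r+1}\cdots u_j)\le\sigma(j-r)\qquad(j\ge r).
\end{align}
Indeed, with $m=\lfloor(j-r)/p\rfloor$, the factors divisible by $p$ are $u_{r+ph}=p(c+dh)$ for $1\le h\le m$. So the left side is $m+w$, where $w=\nu((c+d)\cdots(c+dm))$. By \eqref{leg} for the parameter $c/d$, we have $\rho w\le\frac{p-1}4w\le m+\frac12$. Therefore $\rho w\le m$, and $m+w\le\sigma pm\le\sigma(j-r)$.

Now write $n=pN+i$ with $0\le i<p$, and define
\begin{align*}
(s,q')=\begin{cases}(r,\ c/d)&\text{if } r\le i,\\ (0,\ c/d-1)&\text{if } r>i.\end{cases}
\end{align*}
Thus $0\le s\le i$ and $q'\in\cQ$. If $s=r$, then $e_0=\dots=e_{r-1}=0$ and $e_r=1$, by Lemma \ref{kummer}$(i)$.

\begin{lemma}\label{slope}
Exactly $i-s$ roots of $F$ have valuation $0$, and
\begin{align}\label{line}
e_j\le e_s+\sigma(j-s)\qquad(s\le j\le n).
\end{align}
Consequently all but at most $i$ roots have valuation in $(0,\sigma]$.
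\end{lemma}

\begin{proof}
The coefficient of $x^{n-h}$ in $F$ is $\pm\binom nh u_nu_{n-1}\cdots u_{n-h+1}$. For $h\le i$ the binomial coefficient is prime to $p$, and the product is prime to $p$ exactly when $h\le i-s$. For $i<h<p$ the binomial coefficient is divisible by $p$, and for $h\ge p$ so is the product. This proves the first assertion.

If $s=r$, then \eqref{line} follows from \eqref{tail} and $e_j\le\nu(U_j)$. Let $s=0$ and $m=\lfloor j/p\rfloor$. If $j<pm+r$, then \eqref{tail} gives
\begin{align*}
e_j\le\nu(U_{pm+r})-1\le\sigma pm\le\sigma j.
\end{align*}
Otherwise the last digit of $j$ is at least $r>i$. Then $p\mid\binom nj$, and $e_j\le\nu(U_j)-1\le\sigma j$ by \eqref{tail}.

By \eqref{line}, no edge of slope greater than $\sigma$ ends to the right of $s$. So at most $s$ roots have valuation greater than $\sigma$, and the last assertion follows.
\end{proof}

For larger primes we can determine the whole polygon.

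\begin{lemma}\label{rec}
Let $p\ge17$, and let $\lambda_1,\dots,\lambda_N$ be the valuations of the roots of $F_{N,q'}$. Then the valuations of the roots of $F_{n,q}$ are
\begin{align*}
\frac1r\ \ (s\text{ times}),\qquad \frac{1+\lambda_1}p,\dots,\frac{1+\lambda_N}p\ \ (p\text{ times each}),\qquad 0\ \ (i-s\text{ times}).
\end{align*}
\end{lemma}

\begin{proof}
Since $\rho\ge4$, we have $p\le4\rho+3<\rho(\rho+1)$. With \eqref{r} this gives
\begin{align}\label{steep}
1/\sigma>p-\rho\ge\max(r,p-r).
\end{align}
If $s=r$, then \eqref{line} and \eqref{steep} show that the first edge joins $(0,0)$ to $(r,1)$. So in both cases $s$ is a break. By Lemma \ref{slope}, the slopes between $s$ and $s+pN$ lie in $(0,\sigma]$, and the polygon is horizontal from $s+pN$ to $n$.

Let $j$ be a break with $s<j<s+pN$. We show that $j\equiv s\pmod p$. The slope to the left of $j$ is positive, so $e_j>e_{j-1}$, and \eqref{step} gives $j\equiv0$ or $r\pmod p$. Suppose that $j\not\equiv s$, and let $j'\le s+pN$ be the next integer congruent to $s$. Modulo $p$, the integers $j+1,\dots,j'$ are
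\begin{align*}
1,\dots,r\quad\text{if } r\le i,\qquad\qquad r+1,\dots,p\quad\text{if } r>i.
\end{align*}
None of them is congruent to $n+1\equiv i+1$. So the increments \eqref{step} at these integers are nonnegative, and the last one is positive. Hence $e_{j'}\ge e_j+1$, and the slope to the right of $j$ is at least $1/(j'-j)$. By \eqref{steep} this exceeds $\sigma$, a contradiction.

Between $s$ and $s+pN$ the polygon is therefore the upper hull of the points with $j=s+pm$, $0\le m\le N$. Let $u'_m$ and $e'_m$ be the quantities attached to $F_{N,q'}$. By the choice of $q'$, the multiples of $p$ among $u_{s+1},\dots,u_{s+pm}$ are $pu'_1,\dots,pu'_m$. Together with Lemma \ref{kummer}$(ii)$, this gives
\begin{align*}
e_{s+pm}=e_s+m+e'_m.
\end{align*}
Thus an edge of length $h$ and slope $\lambda$ for $F_{N,q'}$ becomes an edge of length $ph$ and slope $(1+\lambda)/p$ for $F_{n,q}$.
\end{proof}

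\section{Proof of Theorem \ref{local}}

Let $g$ be a factor of $F$ of degree $k$ over $\Q_p$.

$(i)$ The hypothesis says that $i<k$. By Lemma \ref{slope}, some root of $g$ has valuation in $(0,\sigma]$. By Lemma \ref{newton}, this valuation has denominator at most $k$. Hence $k\ge1/\sigma$. The assertion follows, since $1/\sigma\ge\frac52$ and $1/\sigma=p-\frac p{\rho+1}>p-4$.

$(ii)$ Write $n=\sum n_tp^t$ in base $p$. Repeated use of Lemma \ref{rec} divides the roots of $F$ into classes $C_0,C_1,\dots$, where $C_t$ has $n_tp^t$ members and the valuation $\lambda$ of each member satisfies
\begin{align*}
p^t\lambda=\mu+\sum_{0\le h<t}p^h\qquad\text{with}\quad \mu\in\Big\{0,\frac1\rho,\frac1{\rho+1},\dots,\frac1{p-\rho}\Big\}.
\end{align*}
As $\rho\ge2$, the number $\mu$ is a $p$-adic integer and $\mu+1$ is a $p$-adic unit. So $C_t$ consists of the roots for which the power of $p$ in the denominator of $\lambda$ is exactly $p^t$. By Lemma \ref{newton}, the number of roots of $g$ in $C_t$ is $k_tp^t$ for an integer $k_t$ with $0\le k_t\le n_t$. Thus $k=\sum k_tp^t$, and $p\nmid\binom nk$ by Lemma \ref{kummer}$(i)$.
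\qed

\section{Proof that $F$ has no factor of degree $k$ with $2\le k\le n/2$}

Suppose that $F$ has such a factor, and put $W=\{n-k+1,\dots,n\}$.

\smallskip
\noindent{\bf Case I:} $k\ge8$. By Theorem \ref{local}, the prime divisors of $\binom nk$ are at most $13$, and they are at most $11$ if $k\le9$. Lemma \ref{kummer}$(iii)$ now gives, as in Erd\H os \cite{erdos},
\begin{align*}
\binom n8\le\binom nk\le n^5\quad\text{if } k\le9,\qquad \binom n{10}\le\binom nk\le n^6\quad\text{if } k\ge10.
\end{align*}
The ratios $\binom n8/n^5$ and $\binom n{10}/n^6$ increase with $n$, and
\begin{align*}
\binom{60}8>2\cdot10^9>60^5,\qquad \binom{60}{10}>7\cdot10^{10}>60^6.
\end{align*}
Hence $16\le n<60$. In this range the largest prime $p\le n$ satisfies $p\ge\max(13,n-5)$. So $p\in W$ and $p\ge\max(13,2k-5)>k+3$, contrary to Theorem \ref{local}$(i)$.

\smallskip
\noindent{\bf Case II:} $2\le k\le7$. By Theorem \ref{local}$(i)$, the members of $W$ have no prime divisor above $3$ if $k=2$, none above $5$ if $k=3$, and none above $7$ if $k\ge4$. Four consecutive integers include at most one multiple of $5$ and at most one of $7$. So in each case $W$ contains two members of $S$ that differ by at most $3$. Since $11,17,26\notin W$, Lemma \ref{smooth} shows that both are at most $9$, and then $n\le10$. We are left with
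\begin{align*}
k=2,\ n\in\{4,9\}\qquad\text{and}\qquad k\ge3,\ 6\le n\le10.
\end{align*}

The factor and its cofactor have degrees at most $n-k$. By Lemma \ref{newton}, it is enough to find a slope with denominator greater than $n-k$. If a prime $p>n$ divides $u_j$ for some $j\in W$, then $j=r$, $e_0=\dots=e_{j-1}=0$ and $e_j=\dots=e_n=1$, so $1/j$ is such a slope. Now $u_1,\dots,u_{10}$ are the first ten or the last ten entries of one of the following rows, where bold entries have a prime divisor above $10$.
\begin{align*}
\begin{array}{rrrrrrrrrrr}
1&4&7&10&\mathbf{13}&16&\mathbf{19}&\mathbf{22}&25&28&\mathbf{31}\\
2&5&8&\mathbf{11}&14&\mathbf{17}&20&\mathbf{23}&\mathbf{26}&\mathbf{29}&32\\
1&5&9&\mathbf{13}&\mathbf{17}&21&25&\mathbf{29}&\mathbf{33}&\mathbf{37}&\mathbf{41}\\
3&7&\mathbf{11}&15&\mathbf{19}&\mathbf{23}&27&\mathbf{31}&35&\mathbf{39}&\mathbf{43}
\end{array}
\end{align*}
From the fourth column on, any three consecutive entries include a bold one, which settles $k\ge3$. Each entry of the fourth column has a prime divisor above $4$, which settles $n=4$. For $n=9$, one of $u_8,u_9$ is bold unless $q=\frac13$. In that case $p=5$ gives $(e_0,\dots,e_9)=(0,0,0,1,1,1,1,1,3,3)$, and the first slope is $\frac38$.
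\qed

\section{Proof that $F$ has no linear factor for $n\ge3$}

Suppose that $F$ has a rational root $\theta$. Since $F$ is monic with coefficients of alternating sign, $\theta$ is a positive integer dividing $U_n$. By Theorem \ref{local}$(i)$ with $k=1$, we have $n\in S$.

\smallskip
\noindent{\bf Case I:} $u_n\in S$. Then $dn\ge9$ and $u_n=dn+a$ are members of $S$, and Lemma \ref{smooth} leaves the four possibilities below. In each, the polygon at the indicated prime is a single edge whose slope is not an integer, so $F$ has no rational root.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$(dn,u_n)$ & $q$ & $n$ & $p$ & $e_0,\dots,e_n$ & slope\\ \hline
$(9,8)$ & $-1/3$ & $3$ & $2$ & $0,1,1,4$ & $4/3$\\
$(18,16)$ & $-2/3$ & $6$ & $2$ & $0,-1,2,0,3,2,7$ & $7/6$\\
$(12,9)$ & $-3/4$ & $3$ & $3$ & $0,-1,-1,2$ & $2/3$\\
$(24,27)$ & $3/4$ & $6$ & $3$ & $0,-1,-1,1,0,0,4$ & $2/3$\\ \hline
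\end{tabular}
\end{center}

\smallskip
\noindent{\bf Case II:} $u_n\notin S$. First let $p\ge5$ be any prime divisor of $\theta$. By \eqref{tail}, we have $\nu(U_j)\le1+\frac25(j-1)<j$ for $j\ge2$. So the equation
\begin{align*}
\sum_{j=0}^n(-1)^j\binom nj\frac{\theta^j}{U_j}=0
\end{align*}
gives $n\theta/u_1\equiv1\pmod p$. In particular $p\mid u_1$, and $p=u_1$ because $u_1\le7$.

Now take a prime $p\ge5$ dividing $u_n$. It divides $\theta$, since $F\equiv x^n\pmod{u_n}$. Hence $p=u_1$, $r=1$, $n\equiv1\pmod p$ and $\theta/p\equiv1\pmod p$. As $\theta$ is prime to $d$ and has no other prime divisor above $3$, we get $\theta=p\ell^b$, where $(q,p,\ell)$ is one of
\begin{align*}
(\tfrac23,5,2),\qquad(\tfrac14,5,3),\qquad(\tfrac34,7,3).
\end{align*}
Here $\nu_\ell(U_1)=0$, and the first inequality of \eqref{leg} gives $\nu_\ell(U_j)\le3j+1<4j$ for $j\ge2$. So all slopes at $\ell$ are less than $4$, and $b<4$. Since $\ell^b\equiv1\pmod p$ and $\ell$ has order $4$ or $6$ modulo $p$, it follows that $b=0$.

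Thus $\theta=p=u_1$, which means that $y=L^{(q)}_n$ vanishes at $q+1$. By Laguerre's equation $xy''+(q+1-x)y'+ny=0$, so does $y''$. Hence $F''(p)=0$, that is,
\begin{align*}
1+\sum_{j=1}^{n-2}(-1)^j\binom{n-2}j\frac{p^j}{u_3\cdots u_{j+2}}=0.
\end{align*}
But $\nu_p(u_3\cdots u_{j+2})\le\frac25(j+1)<j$ for $j\ge1$, by \eqref{tail}. So the left side is congruent to $1$ modulo $p$, a contradiction.
\qed

\section{Proof of Theorem \ref{main}}

By Sections 5 and 6, $L^{(q)}_n(x)$ is irreducible for $n\ge3$. The case $n=1$ is trivial. The roots of $L^{(q)}_2$ are $q+2\pm\sqrt{q+2}$, which are rational only for $q=\frac14$. This proves the assertion about $L^{(q)}_n(x)$. The displayed factorizations are immediate, and $4x^4-3$ and $4x^4-15$ are Eisenstein at $3$.

Let $(q,n)\ne(\frac14,2)$, let $\theta$ be a root of $F$, and put $K=\Q(\theta)$. Since $[K:\Q]=n$, the polynomial $L^{(q)}_n(x^d)$ is irreducible provided that $x^d-\theta/d$ is irreducible over $K$. By Eisenstein's criterion, it suffices to find a prime ideal of $K$, not dividing $d$, at which $\theta$ has order $1$.

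Let $n\ge17$, and let $p$ be the largest prime not exceeding $n$. Then $p\ge17$, and $N=1$ by Bertrand's postulate. The root $u'_1\le7$ of $F_{1,q'}$ has valuation $0$. So by Lemma \ref{rec}, exactly $p$ roots of $F$ have valuation $1/p$. They are the roots of an Eisenstein factor of $F$ over $\Q_p$, and this factor defines the required prime ideal.

Let $n\le16$, so that $u_n\le67$, and suppose that $u_n\notin\{1,4\}$. Take the list
\begin{align*}
7,19;\qquad 2,5,17;\qquad 5,17;\qquad 3,7,19
\end{align*}
according as $q\equiv\frac13,\frac23,\frac14,\frac34\pmod1$, and let $p$ be its largest member not exceeding $u_n$. Then $p$ is one of $u_1,\dots,u_n$, and the next multiple $(d+1)p$ of $p$ in the progression exceeds $u_n$. So $p$ divides the norm $U_n$ of the algebraic integer $\theta$ exactly once, and some prime ideal above $p$ has the required property.

Finally let $u_n\in\{1,4\}$. If $d=4$, this is the exception $(q,n)=(-\frac34,1)$. If $d=3$, then $n\le2$, so the norm $U_n/3^n$ of $\theta/3$ is not a rational cube. Hence the cubic $x^3-\theta/3$ has no root in $K$, and it is irreducible.
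\qed

\smallskip
The same prime ideals show that $L^{(q)}_n(x^m)$ is irreducible for every $m\ge1$ when $n\ge3$.

\end{document}
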